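# Data-insensitive cooling of polar molecules at the optimal range with Rydberg blockade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how Rydberg atoms can prepare a polar molecule in its motional ground state from the largest distance that Rydberg decay permits, while preserving the molecule's internal state. Optical tweezers move one vibrational level at a time into the ground state of a second well, and the blockade of a nearby atom reveals whether the molecule has arrived. For interaction strength $V$ and Rydberg decay rate $\gamma$, the ideal protocol suffers a decay next to the molecule with probability $\gamma^2/(V^2+\gamma^2)$ at any initial temperature. We prove that this is the minimum over protocols in the limit of a hot molecule. The cooling range grows with principal quantum number as $n^{5/3}$, compared with $n$ for phonon swap. For the same states and the same 95% criterion, it rises from 0.9–1.5 μm to 3.8–9.0 μm. The interactions may also depend on the molecular state. In exchange, the protocol is slower than phonon swap, uses more atoms, and requires level-selective tunnelling.

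---

Tweezer arrays of polar molecules store quantum information in long-lived rotational and nuclear states [1], and they can now be coupled to individual Rydberg atoms. Blockade of an atom by a molecule has been observed [2] and used for readout and entanglement [3], and there are detailed proposals for measurement and gates [4–7]. Long computations also require cooling the molecular motion without erasing the data.

Rydberg atoms were proposed as coolants for molecules in Ref. [8]. Building on a scheme for atoms [9], Young, Belyansky, Ni, and Gorshkov [10] made such cooling data-insensitive. They engineered interactions that are the same for both qubit states and used them to swap phonons with a cold atom. Their figure of merit is the separation $r_{0.95}$ at which 95% of the phonons are removed despite Rydberg decay. It scales at best as $n$ and reaches about 2 μm, which to our knowledge is the longest range reported. The limitation arises because the swap rate $G$ is set by the curvature of the potential. For Na and NaCs at $r_{0.95}$, $G$ is about 70 times smaller than the interaction $V$ itself.

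In this work, we use the full interaction strength. The tweezers remove the energy, and the atom only has to determine which of two wells holds the molecule. We bound the error of this protocol, including quantized motion, Rydberg decay, and state-dependent interactions, and we prove a matching lower bound.

Several ingredients have precedents. Sorting vibrational levels between wells was proposed in Refs. [11,12]. Cooling by extracting information has been demonstrated with atoms [13–15], and blockade detection of molecules appears in Refs. [3,4]. Our probe is a form of interaction-free measurement [16], and its pulse is a special case of the Rosen–Zener model with loss [17]. Our lower bound adapts the overlap argument of Mitchison and Massar [18]. A related bound for entangling two Rydberg atoms is given in Ref. [19]. Our contributions are the data-preserving cooling protocol, its error bound, and its optimality.

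*Phonon sorting*.—We set $\hbar=1$. As in Ref. [10], we consider one hot direction of motion, cold auxiliary atoms, and traps that do not depend on the molecular state. The molecule starts in a *holder* well with levels $|h_\ell\rangle$. A second, empty well, the *collector*, has levels $|c_j\rangle$.

The wells are merged and separated again, with a relative offset that moves $|c_0\rangle$ from just above $|h_k\rangle$ to just below it. If this is done slowly, it exchanges $|h_k\rangle$ with $|c_0\rangle$ and leaves the other occupied levels in place (Sec. I of the supplement). The data is unaffected. A *scan* consists of the following rounds, for $k=0,1,\dots,L-1$.

1. Exchange $|h_k\rangle$ with $|c_0\rangle$.
2. Place the collector at distance $r$ from an atom, with the holder far away.
3. Probe the collector with the atom. If it is occupied, stop.

A molecule that starts in level $\ell$ is found in round $\ell$, in the ground state of the collector. It comes close to an atom only once, however hot it was.

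*Blockade probe*.—The atom starts in $|g\rangle$ and is driven to $|r\rangle$, which decays out of this two-level system at rate $\gamma$. The Hamiltonian is

$$
\hat H=\hat H_0+|r\rangle\langle r|\otimes\hat V+\frac{\Omega(t)}{2}\big(|g\rangle\langle r|+|r\rangle\langle g|\big).\tag{1}
$$

Here $\hat H_0$ describes the trapped motion of both particles, and we work in the rotating frame of the molecule's internal Hamiltonian. The interaction $\hat V$ is a position-dependent Hermitian matrix on the molecular states. It need not be proportional to the identity. We take the separated wells to confine the particles to disjoint regions, so $\hat V$ is bounded.

We choose a $2\pi$ pulse whose bandwidth is matched to the decay,

$$
\Omega(t)=\gamma\,\mathrm{sech}(\gamma t/2).\tag{2}
$$

If the position dependence within a well is neglected, the dynamics is exactly solvable (Sec. II). When the atom survives in $|g\rangle$, the molecule's internal state is multiplied by

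$$
\hat S=\frac{\hat V}{\hat V-i\gamma}.\tag{3}
$$

An empty collector has $\hat V=0$, so the atom is lost with certainty, far from the molecule. An occupied collector with $\hat V^2=V^2$ blocks the excitation, and the atom decays only with probability

$$
p=\frac{\gamma^2}{V^2+\gamma^2}.\tag{4}
$$

Survival therefore heralds the ground state. Moreover, $\hat S$ approaches the identity whenever every eigenvalue of $\hat V$ is large compared with $\gamma$, whatever their signs and ratios.

*Cooling fidelity*.—We now include the motion. Let $\hat\Pi$ project onto the joint motional ground state of the atom and a molecule in the collector, and measure $\hat H_0$ from that level. We define:

- $V$, the smallest modulus of an eigenvalue of $\hat\Pi\hat V\hat\Pi$ on the range of $\hat\Pi$;
- $\sigma=\|(1-\hat\Pi)\hat V\hat\Pi\|$, the coupling to motional sidebands;
- $\Delta>0$, a lower bound on $\hat H_0+\hat V$ restricted to the excited motional states, and $\kappa=\sigma/\Delta$;
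- $v$, a bound on $\|\hat V\|$ when the molecule is in the holder;
- $\zeta$, the amplitude error per round from nonadiabatic sorting and pulse truncation.

If $\omega$ is the smallest motional excitation energy, one may take $\Delta=\omega$ for repulsive interactions and $\Delta=\omega-\|\hat V\|$ in general.

**Theorem 1.** *Let the molecule start in level $\ell<L$ with any internal state, possibly entangled with other systems. With probability at least $1-\epsilon_\ell^2$, the scan stops in round $\ell$ with the molecule in $|c_0\rangle$ and the internal state unchanged, where*

$$
\epsilon_\ell=\epsilon_{\rm near}+\ell\,\frac{\pi v}{\gamma}+(\ell+1)\zeta,\qquad
\epsilon_{\rm near}=\frac{(\alpha+3\kappa)\,\gamma}{\sqrt{V^2+\gamma^2}-\kappa\sigma}.\tag{5}
$$

*The denominator is assumed positive. Here $\alpha=1$ for state-insensitive interactions and $\alpha=\sqrt2$ otherwise.*

The proof is in Secs. II and III. For a thermal state, one averages $\epsilon_\ell^2$ over $\ell<L$ and adds the weight of the levels $\ell\ge L$. Both $v$ and $\zeta$ can be made arbitrarily small at fixed $r$, by moving the holder farther away and operating more slowly. Only $\epsilon_{\rm near}$ restricts the distance of closest approach.

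In the ideal limit $\sigma=v=\zeta=0$, a decay next to the molecule is flagged, because the scan then ends without a positive result. For state-insensitive interactions the data survives in that case too, and the scan can be repeated.

*Optimality*.—Consider any protocol with the following resources.

- At most $K$ atoms, initially uncorrelated with the molecule, may be driven, coupled to one another, and measured in any way.
- The molecular motion may be controlled by arbitrary state-independent potentials, chosen with feedback.
- The only atom-molecule coupling is $\sum_j\hat P_j\hat V_j$. Here $\hat P_j$ projects onto the Rydberg levels of atom $j$, which decay at rate $\gamma$. Each $\hat V_j$ is Hermitian, diagonal in position, and commutes with $\hat P_j$.

Assign to each atom a zone of molecular positions, such that $\|\hat V_j\|\le V_{\max}$ inside the zone and $\|\hat V_j\|\le v$ outside it. A decay is *nearby* if the molecule is in that atom's zone. Taking the zone to be all of space counts every decay and allows $v=0$. Phonon swap and the scan both belong to this class.

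**Theorem 2.** *Let $\lambda$ be the largest eigenvalue of the molecule's initial motional state. Let $p$ be the probability of at least one nearby decay, and $\eta$ the probability that none occurs but the molecule does not end in the ground state. Then*

$$
\sqrt p\;\ge\;\frac{\gamma}{\sqrt{V_{\max}^2+\gamma^2}}\left(1-\sqrt\lambda-\sqrt\eta-\frac{Kv}{\gamma}\right).\tag{6}
$$

The proof is in Sec. IV. The ideal scan has $\eta=v=0$ and obeys Eq. (4), so it attains Eq. (6), including the prefactor, as $\lambda\to0$. For $v=0$, Eq. (6) also bounds the total failure probability:

$$
p+\eta\ge(1-\sqrt\lambda)^2\,\frac{\gamma^2}{V_{\max}^2+2\gamma^2}.\tag{7}
$$

For dipolar interactions $V=C_3/r^3$, Eq. (4) gives the range

$$
r=\left(\frac{C_3}{\gamma}\right)^{1/3}\left(\frac{p}{1-p}\right)^{1/6}\propto n^{5/3},\tag{8}
$$

using $C_3\propto n^2$ and $\gamma\propto n^{-3}$. By Eq. (7), this exponent cannot be improved at a fixed small failure probability. For a thermal state with 20 phonons and a 5% failure probability, no protocol with the same $V(r)$ can exceed Eq. (8) by more than about 11%.

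These statements concern a single attempt, as $r_{0.95}$ does. If nearby decays are harmless and unlimited repetitions are allowed, neither phonon swap nor the scan has a finite range.

*Further considerations*.—Equation (1) assumes that $|g\rangle$ and $|r\rangle$ share a trap and that the drive imparts no recoil. One option is a magic trap [20] with a Doppler-free drive. Another is to use the weakly dressed ground state of Ref. [10] as $|r\rangle$ and a second hyperfine level as $|g\rangle$. Both $V$ and $\gamma$ are then multiplied by the Rydberg fraction, so Eq. (8) is unchanged while the pulse becomes longer. If an empty collector gives a false positive with probability $b$, for example through decay back to $|g\rangle$, one can require $m$ consecutive positives. This reduces $b$ to $b^m$ and multiplies the error amplitude of that probe by at most $m$.

The longer range has three costs.

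First, a molecule in level $\ell$ needs $\ell+1$ rounds and as many atoms. Each round requires tunnelling between tweezers, which has been demonstrated for atoms [21], with offsets controlled to a fraction of a vibrational quantum.

Second, the holder must be distant during the probe. For Na(76S) and NaCs, a distance of 100 μm gives $\pi v/\gamma=0.010$.

Third, the probe is slow and narrow. Keeping the truncation error below 0.005 takes a time $27/\gamma$, which is 14 ms for Na(76S). A detuning of the drive adds directly to $v$, so it must be small compared with $\gamma$. Both requirements can be relaxed by adding a loss channel to $|r\rangle$, since Theorem 1 holds for any $\gamma$. With $\gamma=2\pi\times5$ kHz, the pulse lasts less than 1 ms and the 95% range for Na and NaCs is still 3.2 μm.

*Summary of results*.—Table I evaluates Eq. (5) for states tabulated in Ref. [10], with the same geometry and trap frequency. We require $\epsilon_{\rm near}^2\le0.05$.

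This corresponds to the criterion that defines $r_{0.95}$. If the exchange is repeated after each negative probe, a missed molecule returns to its original level, and the ideal scan leaves a mean fraction $p$ of the phonons. The comparison does not allow the scan more nearby decays either, since phonon swap at $r_{0.95}$ has a decay probability of 9.8%.

| Molecule | Atom | $C_3/2\pi$ (kHz μm³) | $\gamma/2\pi$ (kHz) | Phonon swap $r_{0.95}$ (μm) | This work (μm) |
|---|---|---|---|---|---|
| NaCs | Na 76S | 1003 | 0.313 | 1.45 (1.54) | **9.0** |
| NaCs | Cs 79S | 1007 | 0.431 | 1.14 (1.27) | **8.1** |
| LiCs | Li 55S | 481 | 1.50 | 1.06 (1.16) | **4.0** |
| LiCs | Cs 54S | 501 | 1.46 | 0.79 (0.88) | **4.2** |
| CaF | Rb 57S | 306 | 1.22 | 0.84 (0.93) | **3.8** |

*Table I. Cooling range for state-insensitive dipolar interactions and $\omega=2\pi\times25$ kHz. Parentheses give the van der Waals ranges of Ref. [10] for the same Rydberg states. The last column includes the motional correction in Eq. (5), with $v,\zeta\to0$.*

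The range exceeds the better of the two phonon-swap values by factors of about 3.5 to 6. Shorter distances give much smaller errors. For Na and NaCs at 4.5 μm, $\epsilon_{\rm near}^2<10^{-3}$. At that distance, with $\ell=2$, $\zeta=0.01$, and the holder at 100 μm, the complete bound is $\epsilon_\ell^2<0.7\%$.

Theorem 1 also covers encodings that state-insensitive schemes exclude. Consider a qubit stored in the two rotational levels that are coupled by the microwave dressing field of Ref. [10]. The even and odd dressed states have opposite $C_3$, so $\hat V=V(\mathbf r)(|+\rangle\langle+|-|-\rangle\langle-|)$. Such a qubit has a transition dipole and hence supports exchange interactions between molecules. Given a state-independent trap, Eq. (5) with $\alpha=\sqrt2$ gives it a 95% range of 7.9 μm for Na and NaCs.

*Outlook*.—We have determined the minimum decay probability for ground-state cooling of a hot molecule with Rydberg atoms, and given a data-preserving protocol that attains it. The probe analysis and Theorem 2 hold in any dimension. The sorting step extends to three dimensions along any path of traps on which the relevant levels stay nondegenerate. We have not optimized the sorting time, for which shortcuts to adiabaticity [12] may help. We have also not treated the simultaneous cooling of many molecules, where it would be natural to cancel Rydberg-Rydberg interactions by microwave dressing [5,6].

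---

# Supplemental Material

Section I constructs the exchange of levels. Section II analyzes the probe, and Sec. III completes the proof of Theorem 1. Section IV proves Theorem 2. Section V explains the quoted numbers, all of which are evaluations of closed-form expressions.

## I. Level-selective exchange

Let the separated wells have energies $E_\ell$ (holder) and $E'_j+B$ (collector), where $B$ is an adjustable offset. We assume

$$
E'_j-E'_0\ne E_\ell-E_k\qquad\text{for all } j\ge1,\quad k<\ell<L.\tag{S1}
$$

For example, harmonic wells with frequencies $\omega$ and $(1+1/L)\omega$ satisfy this, with a mismatch of at least $\omega/L$.

Set $B_\pm=E_k-E'_0\pm\beta$. By Eq. (S1), for small enough $\beta>0$, the only crossing in $[B_-,B_+]$ that involves a holder level $\ell<L$ is the one between $|h_k\rangle$ and $|c_0\rangle$.

Number the levels of the double well by increasing energy, starting from zero. At $B_+$, the states $|h_k\rangle$ and $|c_0\rangle$ have numbers $k$ and $k+1$. At $B_-$ these numbers are interchanged. Every other $|h_\ell\rangle$ with $\ell<L$ has the same number at both offsets.

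Join the two separated configurations by a smooth path of bounded potentials, along which the wells merge and the levels in question stay bound. Bound states in one dimension are nondegenerate. The gap around each of these finitely many levels is therefore positive and, by continuity, bounded away from zero along the path.

The adiabatic theorem [22] states that an isolated nondegenerate eigenstate follows a smooth path traversed in time $\tau$, up to a phase and an error $O(1/\tau)$. Each level thus keeps its number, which gives

$$
|h_k\rangle\leftrightarrow|c_0\rangle,\qquad |h_\ell\rangle\to|h_\ell\rangle\quad(\ell\ne k,\ \ell<L),\tag{S2}
$$

up to phases.

At the end points, the eigenstates differ from those of the isolated wells by terms exponentially small in the well separation. Tunnelling is exponentially small there as well, so the wells can be transported and $B$ can be reset without changing their populations. All these errors can be made arbitrarily small and are included in $\zeta$. The potentials act only on the motion, so none of them affects the data.

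## II. Blockade probe

### A. Stability estimate

Write the undecayed part of the state as $|g\rangle u(t)+|r\rangle w(t)$, where $u$ and $w$ describe the motion and the data. With $s=\mathrm{sech}(\gamma t/2)$,

$$
i\dot u=\hat H_0u+\frac{\gamma s}{2}w,\qquad
i\dot w=\Big(\hat H_0+\hat V-\frac{i\gamma}{2}\Big)w+\frac{\gamma s}{2}u.\tag{S3}
$$

The amplitude for a decay at time $t$ is $\sqrt\gamma\,w(t)$, and the molecule evolves freely afterwards. The output of the probe consists of the late-time vector $u$ and this decay amplitude. Its squared norm is $\|u\|^2+\gamma\int\|w\|^2dt$.

Suppose a trial pair $(\tilde u,\tilde w)$ has the correct initial value and satisfies Eq. (S3) with an extra term $\xi(t)$ on the right-hand side. Let $(\delta u,\delta w)$ be the trial pair minus the true solution, and define

$$
\mathcal N^2(t)=\|\delta u\|^2+\|\delta w\|^2+\gamma\int_{-\infty}^t\|\delta w\|^2dt'.
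$$

The Hermitian terms in Eq. (S3) do not change $\mathcal N^2$, and the damping cancels the derivative of the integral. Hence $d\mathcal N^2/dt\le2\mathcal N\|\xi\|$, and the trial and true outputs differ by at most

$$
\mathcal N(\infty)\le\int\|\xi(t)\|\,dt.\tag{S4}
$$

### B. Molecule in the collector

The initial vector $\phi$ is the data state times the motional ground state, so $\hat H_0\phi=0$. Define

$$
\chi=(\hat H_0+\hat V-i\gamma)^{-1}\phi,\qquad\chi_\parallel=\hat\Pi\chi,\qquad\chi_\perp=\chi-\chi_\parallel.
$$

With $z=\tanh(\gamma t/2)$, take

$$
\tilde u=\phi+\frac{i\gamma}{2}(1+z)\chi_\parallel,\qquad\tilde w=-\frac{\gamma s}{2}\chi.\tag{S5}
$$

We substitute this into Eq. (S3), using $\dot s=-\gamma sz/2$, $\dot z=\gamma s^2/2$, $\hat H_0\chi_\parallel=0$, and $(\hat H_0+\hat V-i\gamma/2)\chi=\phi+i\gamma\chi/2$. The extra terms in the two equations are

$$
\xi_u=\frac{\gamma^2}{4}s^2\chi_\perp,\qquad\xi_w=\frac{i\gamma^2}{4}s(1+z)\chi_\perp.\tag{S6}
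$$

Since $s^2+(1+z)^2=2(1+z)$ and $dt=2\,dz/(\gamma s^2)$,

$$
\int\|\xi\|\,dt=\frac{\gamma}{2}\|\chi_\perp\|\int_{-1}^{1}\sqrt{\frac{2}{1-z}}\,dz=2\gamma\|\chi_\perp\|.\tag{S7}
$$

The trial output has $\tilde u(\infty)=\phi+i\gamma\chi_\parallel$ and decay weight $\gamma\int\|\tilde w\|^2dt=\gamma^2\|\chi\|^2$.

If $\hat V$ is independent of position, then $\chi_\perp=0$ and Eq. (S5) is exact. In that case $u(\infty)=[1+i\gamma(\hat V-i\gamma)^{-1}]\phi=\hat S\phi$, which proves Eqs. (3) and (4).

In general, the unwanted part of the output consists of the decay amplitude and the component of $u$ orthogonal to $\phi$. For the trial solution, this component has norm at most $\gamma\|\chi_\parallel\|$. It vanishes for state-insensitive interactions, because then $\chi_\parallel\propto\phi$. Adding Eq. (S7), the unwanted part of the true output has norm at most

$$
\gamma\sqrt{\alpha^2\|\chi_\parallel\|^2+\|\chi_\perp\|^2}+2\gamma\|\chi_\perp\|
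\le\gamma\big(\alpha\|\chi_\parallel\|+3\|\chi_\perp\|\big).\tag{S8}
$$

It remains to bound $\chi$. With $\hat\Pi_\perp=1-\hat\Pi$, the two projections of its defining equation are

$$
\big[\hat\Pi_\perp(\hat H_0+\hat V)\hat\Pi_\perp-i\gamma\big]\chi_\perp=-\hat\Pi_\perp\hat V\chi_\parallel,
\qquad
(\hat\Pi\hat V\hat\Pi-i\gamma)\chi_\parallel=\phi-\hat\Pi\hat V\chi_\perp.
$$

The first gives $\|\chi_\perp\|\le\kappa\|\chi_\parallel\|$. The second then gives $\sqrt{V^2+\gamma^2}\,\|\chi_\parallel\|\le1+\kappa\sigma\|\chi_\parallel\|$. Inserting both in Eq. (S8) yields $\epsilon_{\rm near}$.

### C. Molecule in the holder

Now let $\phi$ be the initial vector with the molecule in $|h_\ell\rangle$, and shift $\hat H_0$ so that $\hat H_0\phi=0$. As the trial pair, take the exact solution for $\hat V=0$,

$$
\tilde u=\tfrac12(1-z)\phi,\qquad\tilde w=-\tfrac i2s\,\phi.
$$

In this solution the atom is lost with certainty, and the molecule keeps both its level and its data. The only extra term is $-\hat V\tilde w$. By Eq. (S4), the error is at most $(v/2)\int s\,dt=\pi v/\gamma$.

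### D. Finite pulses

Restricting the pulse to $|t|\le T$ removes a term of norm $\Omega/2$ from the Hamiltonian outside this interval. The output changes by at most

$$
\int_{|t|>T}\frac{\Omega}{2}\,dt\le4e^{-\gamma T/2},
$$

which we include in $\zeta$. For $\gamma T=13.4$, this is below 0.005.

## III. Error of the complete scan

If we retain all measurement records, discarded atoms, and decay products, each step of the scan is an isometry $\hat U_i$. Let $\hat G_i$ project onto the intended molecular level, data state, and measurement record after step $i$.

Sections I and II bound $\|(1-\hat G_i)\hat U_i\hat G_{i-1}\|$ by the error $e_i$ of that step. The state $\Psi_i$ after step $i$ therefore obeys

$$
\|(1-\hat G_i)\Psi_i\|\le e_i+\|(1-\hat G_{i-1})\Psi_{i-1}\|.
$$

A molecule in level $\ell$ undergoes $\ell+1$ rounds of sorting and truncation, $\ell$ probes in the holder, and one probe in the collector. Summing their errors gives $\epsilon_\ell$, so the failure probability is at most $\epsilon_\ell^2$. All the estimates are unchanged when the operators are extended by the identity on a reference system. This proves Theorem 1.

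## IV. Bound for arbitrary protocols

Let $\hat Q_j$ project onto the zone of atom $j$. To define nearby decays, we split each jump operator into a part containing $\hat Q_j$ and a part containing $1-\hat Q_j$. No splitting is needed when $\hat Q_j=1$.

Purify the initial state. Represent all controls, measurements, and decays that are not nearby by isometries, with their records retained. Let $\Psi(t)$ be the unnormalized branch in which no nearby decay has occurred. Let $\Phi(t)$ be the same branch for the same protocol with every $\hat V_j$ set to zero.

The losses of norm are

$$
\gamma\int\sum_j\|\hat P_j\hat Q_j\Psi\|^2dt=p,\qquad
\gamma\int\sum_j\|\hat P_j\hat Q_j\Phi\|^2dt\le1.\tag{S9}
$$

Replacing $\hat Q_j$ by $1-\hat Q_j$ in either integral gives a mean number of distant decays, which is at most $K$.

The isometries are common to both evolutions and preserve the overlap, which initially equals one. Hence

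$$
\frac{d}{dt}\langle\Phi|\Psi\rangle=-\sum_j\langle\Phi|\hat P_j(\gamma\hat Q_j+i\hat V_j)|\Psi\rangle.\tag{S10}
$$

Because $\hat V_j$ is Hermitian and commutes with $\hat P_j$ and $\hat Q_j$, the operator in parentheses has norm at most $\sqrt{V_{\max}^2+\gamma^2}$ inside the zone and $v$ outside it. We integrate Eq. (S10) and apply the Cauchy–Schwarz inequality to the sum over atoms and the integral over time. At the final time, this gives

$$
1-|\langle\Phi|\Psi\rangle|\le\frac{\sqrt{V_{\max}^2+\gamma^2}}{\gamma}\sqrt p+\frac{Kv}{\gamma}.\tag{S11}
$$

Next, let $\hat\Pi_0$ project onto the molecule's final motional ground state. Without interactions, the atoms evolve independently of the molecule. For each complete record of their evolution, the molecular motion in $\Phi$ is acted on by a product $\hat M$ of unitaries and projectors $1-\hat Q_j$.

Since $\|\hat M\|\le1$, the initial motional state $\hat\rho$ satisfies $\langle0|\hat M\hat\rho\hat M^\dagger|0\rangle\le\lambda$ for any unit vector $|0\rangle$. Averaging over records gives $\|\hat\Pi_0\Phi\|^2\le\lambda$. By definition, $\|(1-\hat\Pi_0)\Psi\|^2=\eta$. Both vectors have norm at most one, so

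$$
|\langle\Phi|\Psi\rangle|\le\|\hat\Pi_0\Phi\|+\|(1-\hat\Pi_0)\Psi\|\le\sqrt\lambda+\sqrt\eta.\tag{S12}
$$

Equations (S11) and (S12) prove Theorem 2. For $v=0$, one more application of the Cauchy–Schwarz inequality gives

$$
1-\sqrt\lambda\le\sqrt{1+V_{\max}^2/\gamma^2}\,\sqrt p+\sqrt\eta
\le\sqrt{2+V_{\max}^2/\gamma^2}\,\sqrt{p+\eta},
$$

which is Eq. (7).

## V. Cooling parameters

We take $C_3$ from the dipolar rows of the hyperfine-cooling table in the supplement of Ref. [10], using $N=1$ for the bialkalis and $N=0$ for CaF. We obtain $\gamma$ by dividing the tabulated swap rate by the tabulated ratio of swap rate to decay rate.

The separation is perpendicular to the quantization axis. We choose the dressed state with a repulsive interaction, so $\Delta=\omega$. Let $\delta$ be the zero-point spread of the separation. To leading order in $\delta/r$,

$$
V=\frac{C_3}{r^3},\qquad\sigma=\frac{3V\delta}{r},\qquad
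\delta^2=\frac1{2\omega}\Big(\frac1{M_{\rm a}}+\frac1{M_{\rm m}}\Big).
$$

For the five rows of Table I, $\delta=0.100$, $0.053$, $0.187$, $0.055$, and $0.076$ μm.

As an example, Na and NaCs at 9.0 μm have $V/2\pi=1.376$ kHz, $\sigma/2\pi=0.046$ kHz, and $\kappa=0.0018$. Equation (5) then gives $\epsilon_{\rm near}^2=0.0498$. At 4.5 μm, it gives $\epsilon_{\rm near}=0.031$.

For the rotational qubit, one of the two states is attracted to the atom. We then use $\Delta=2\pi\times22$ kHz, which allows $\|\hat V\|$ up to $2\pi\times3$ kHz. At 7.9 μm, $V/2\pi=2.03$ kHz and $\epsilon_{\rm near}^2=0.047$.

## References

[1] S. L. Cornish, M. R. Tarbutt, and K. R. A. Hazzard, Nat. Phys. **20**, 730 (2024).

[2] A. Guttridge *et al.*, Phys. Rev. Lett. **131**, 013401 (2023).

[3] D. K. Ruttley *et al.*, arXiv:2607.15976.

[4] K. Wang, C. P. Williams, L. R. B. Picard, N. Y. Yao, and K.-K. Ni, PRX Quantum **3**, 030339 (2022).

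[5] J. T. Young, K.-K. Ni, and A. V. Gorshkov, arXiv:2601.08921.

[6] B. Gerritsen, S. R. Muleady, A. Safavi-Naini, A. V. Gorshkov, and J. T. Young, arXiv:2609.28694.

[7] M. Bergonzoni and G. Pupillo, arXiv:2612.07167.

[8] S. D. Huber and H. P. Büchler, Phys. Rev. Lett. **108**, 193006 (2012); B. Zhao, A. W. Glaetzle, G. Pupillo, and P. Zoller, *ibid.* **108**, 193007 (2012).

[9] R. Belyansky *et al.*, Phys. Rev. Lett. **123**, 213603 (2019).

[10] J. T. Young, R. Belyansky, K.-K. Ni, and A. V. Gorshkov, arXiv:2507.10671.

[11] Yu. Loiko, V. Ahufinger, R. Corbalán, G. Birkl, and J. Mompart, Phys. Rev. A **83**, 033629 (2011).

[12] S. Martínez-Garaot *et al.*, Phys. Rev. Lett. **111**, 213001 (2013).

[13] G. N. Price, S. T. Bannerman, K. Viering, E. Narevicius, and M. G. Raizen, Phys. Rev. Lett. **100**, 093004 (2008).

[14] A. L. Shaw *et al.*, arXiv:2311.15580.

[15] R. B.-S. Tsai *et al.*, arXiv:2603.21643.

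[16] A. C. Elitzur and L. Vaidman, Found. Phys. **23**, 987 (1993); P. Kwiat *et al.*, Phys. Rev. Lett. **74**, 4763 (1995).

[17] N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932); N. V. Vitanov and S. Stenholm, Phys. Rev. A **55**, 2982 (1997).

[18] G. Mitchison and S. Massar, Phys. Rev. A **63**, 032105 (2001), arXiv:quant-ph/0003140.

[19] G. Doultsinos, A. Delakouras, and D. Petrosyan, arXiv:2512.13379.

[20] S. Zhang, F. Robicheaux, and M. Saffman, Phys. Rev. A **84**, 043408 (2011).

[21] A. M. Kaufman *et al.*, Science **345**, 306 (2014).

[22] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. **48**, 102111 (2007).
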